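\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Neumann eigenvalue gaps of maximal order\\ in a bounded Euclidean domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every bounded domain with discrete Neumann spectrum one has $\lambda_{j+1}-\lambda_j=O(\sqrt{\lambda_j})$. We prove that this order is attained in every dimension $d\ge3$: there is a bounded connected open set $\Omega\subset\R^d$ with discrete Neumann spectrum and $\limsup_j(\lambda_{j+1}-\lambda_j)/\sqrt{\lambda_j}>0$. The dependence on the inradius is also optimal up to a dimensional constant. The set $\Omega$ can be obtained by adding an arbitrarily small volume to any smooth bounded domain with connected exterior. Each gap is opened by a network of small resonators that imitates the domain with reversed dispersion.
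\end{abstract}

\section{Introduction}

This paper determines how large the gaps between consecutive Neumann eigenvalues $0=\lambda_1\le\lambda_2\le\dots$ of one fixed bounded domain $\Omega\subset\R^d$, $d\ge3$, can be. A plane wave cut off to a ball inside $\Omega$ shows that the gaps are $O(\sqrt{\lambda_j})$. We construct a domain for which
\begin{equation}\label{goal}
\limsup_{j\to\infty}\frac{\lambda_{j+1}-\lambda_j}{\sqrt{\lambda_j}}>0 .
\end{equation}
It is built from a smooth domain in infinitely many steps. Each step opens one gap, around a large number $k^2$, by attaching three kinds of pieces:
\begin{itemize}
\item \emph{horns}, which are thin tubes that start densely on the boundary and narrow exponentially;
\item \emph{rooms}, which are small balls gathered near one exterior point, with one room at the end of each horn and many further ones;
\item \emph{passages}, which are straight cylinders joining pairs of rooms.
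\end{itemize}

Large eigenvalue gaps have been sought mainly because they give inertial manifolds for parabolic equations \cite{FST,Mi}. Unbounded gaps suffice when the nonlinearity contains no derivatives. When it contains first derivatives, the gap condition asks for the order in \eqref{goal}. Intervals and round spheres satisfy \eqref{goal}, as do the limit operators of certain squeezed domains \cite{PRy}.

Euclidean domains of dimension at least two behave differently. A square has gaps of at least logarithmic size \cite{Ri}, and cubes of dimension $d\ge3$ have bounded gaps. The lack of gaps in dimension three led to the spatial averaging method of Mallet-Paret and Sell \cite{MS}. Zelik lists the existence of large gaps among the open problems of the theory \cite{Z14}, and observes that for $d\ge3$ they occur only in exceptional cases such as spheres \cite{Z23}. We know of no published example of a bounded domain in $\R^d$, $d\ge3$, even with unbounded gaps.

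In the other direction, Chen, Zheng and Yang \cite{CZY} bound the Dirichlet gaps by $O(j^{1/d})$, the order found on spheres. If a domain is smooth and its periodic billiard trajectories have measure zero, Ivrii's two-term Weyl formula \cite{Iv} forces the gaps to be $o(\sqrt{\lambda_j})$.

The use of rooms and passages to alter a Neumann spectrum goes back to Courant and Hilbert \cite{CH}. Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues by thickening weighted graphs. Hempel, Seco and Simon \cite{HSS} prescribed the essential spectrum; see \cite{BK} for later developments. These results do not produce large gaps at high energies. The obstacle is that a fixed ball inside the domain supports about $k^{d-1}$ modes with energy within $O(k)$ of $k^2$. All of them must be moved without touching the ball. Moreover, whatever is attached for this purpose becomes part of the domain to be treated at the next step.

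Our method is as follows. Let $A$ be the Laplacian of the domain with horns, shifted by $k^2$, and let $P$ be the projection onto the ends of the horns. For $\gamma>0$ the self-adjoint operator
\[
\begin{pmatrix}A&\gamma P\\ \gamma P&-A\end{pmatrix}
\]
is invertible exactly when the damped operator $A+i\gamma P$ is. A Rellich--Morawetz identity controls the damped problem on the scale $k$. The rooms and passages supply a substitute for $-A$, in the spirit of complementary media in optics \cite{PR}. This substitute is built from the resolvent. Since the resolvent has a positive kernel, a ground state transformation turns it into a network with positive masses and conductances. The horns make the masses exponentially small, so the network can be realized in $\R^d$ with high accuracy.

Section~\ref{s2} contains the statements. One gap is opened in Section~\ref{s3}, and infinitely many in Section~\ref{s4}. The upper bound is proved in Section~\ref{s5}.

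\section{Setting of the problem and main results}\label{s2}

Throughout, $d\ge3$ and a domain is a connected open set. For a bounded domain $\Omega\subset\R^d$, let $\HH_\Omega$ be the operator in $L^2(\Omega)$ associated with the form $\int_\Omega|\nabla u|^2$ on $H^1(\Omega)$. Its min--max values are denoted by $\lambda_j(\Omega)$, $j\ge1$.

We call a bounded domain $D$ \emph{admissible} if
\begin{itemize}
\item its boundary is $C^\infty$ and $0\notin\overline D$;
\item for some $\ell<1$, every point of $\partial D$ is joined to $0$ by a path in $\R^d\setminus D$ of length at most $\ell$.
\end{itemize}
An admissible domain lies in the unit ball. Every smooth bounded domain with connected exterior becomes admissible after a translation and a dilation.

The first result opens one gap. Its essential feature is that the constant does not depend on the domain.

\begin{theorem}\label{th1}
There is $c>0$, depending only on $d$, with the following property. For every admissible $D$ and all sufficiently large $k$ there is an admissible domain $D^k\supset D$ such that
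\[
\sigma(\HH_{D^k})\cap[k^2-ck,\,k^2+ck]=\varnothing .
\]
Moreover, as $k\to\infty$, one has $|D^k\setminus D|\to0$ and $\lambda_j(D^k)\to\lambda_j(D)$ for each $j$.
\end{theorem}

Iteration gives infinitely many gaps, with the same constant $c$.

\begin{theorem}\label{th2}
Let $D_0$ be admissible, let $\mathcal K\subset(0,\infty)$ be unbounded, and let $\varepsilon>0$. There are a domain $\Omega\supset D_0$ in the unit ball and numbers $k_n\in\mathcal K$, $k_n\to\infty$, such that $|\Omega\setminus D_0|<\varepsilon$, the operator $\HH_\Omega$ has compact resolvent, and
\[
\sigma(\HH_\Omega)\cap(k_n^2-ck_n,\,k_n^2+ck_n)=\varnothing\qquad\text{for all }n .
\]
\end{theorem}

The following elementary bound shows that larger gaps are impossible.

\begin{lemma}\label{upper}
If $\Omega$ contains a ball of radius $\rho$, then $\dist(k^2,\sigma(\HH_\Omega))\le C_0(k\rho^{-1}+\rho^{-2})$ for all $k>0$, where $C_0$ depends only on $d$.
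\end{lemma}

The ball of radius $1/4$ centred at distance $3/10$ from the origin is admissible. Apply Theorem~\ref{th2} to it and dilate. Apply Lemma~\ref{upper} at the midpoints of the gaps. This gives our main result.

\begin{theorem}\label{th3}
There are $c_1,c_2>0$, depending only on $d\ge3$, such that the following holds for each $\rho>0$. Every bounded domain with discrete Neumann spectrum that contains a ball of radius $\rho$ satisfies
\[
\limsup_{j\to\infty}\frac{\lambda_{j+1}-\lambda_j}{\sqrt{\lambda_j}}\le\frac{c_2}{\rho}.
\]
For some such domain, contained in a ball of radius $4\rho$, this upper limit is at least $c_1/\rho$.
\end{theorem}

\begin{remark}
Consider $u_t+(\HH_\Omega+1)u=F(u)$, where $F$ is globally Lipschitz with constant $L$. The sufficient condition for an inertial manifold in \cite{Mi,Z14} is that, for some $j$,
\[
\lambda_{j+1}-\lambda_j>2L\quad(F:L^2\to L^2),\qquad
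\sqrt{\lambda_{j+1}+1}-\sqrt{\lambda_j+1}>L\quad(F:H^1\to L^2).
\]
On the domains of Theorem~\ref{th2} the first condition holds for every $L$, and the second for every $L<c$.
\end{remark}

\begin{remark}
The sequence $k_n$ is very sparse. We claim neither boundary regularity nor Weyl's law for $\Omega$. The construction does not cover $d=2$, where the passages would cross, or Dirichlet conditions.
\end{remark}

We fix some conventions for the proofs. Functions are real-valued unless stated otherwise, and $\|\cdot\|_E$ is the norm of $L^2(E)$. Constants $C_0$ depend only on $d$. Constants $C$ may depend on $D$ but not on $k$. A quantity is \emph{polynomially bounded} if it is $O(k^M)$ for some $M$, and \emph{negligible} if it is $O(k^{-M})$ for every $M$. Such bounds are uniform in all indices. We write $\omega$ for the volume of the unit ball of $\R^{d-1}$.

\section{Proof of Theorem \ref{th1}}\label{s3}

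Fix an admissible $D$ with boundary $\Gamma$ and exterior normal $\nu$. The number $k$ is always assumed large, depending on $D$. Put
\[
\beta=k^{1/2},\qquad \gamma=k^2/16,\qquad \alpha=k^{10},\qquad r=k^{-30}.
\]

\subsection{A boundary estimate}

Estimates of the following type are known for the impedance problem, with a constant depending on the domain \cite{BSW}. We need a constant depending only on $d$. The proof uses the multiplier of Morawetz and Ludwig \cite{ML}.

\begin{lemma}\label{rellich}
Let $u\in H^1(D)$, $F:=\Delta u+k^2u\in L^2(D)$ and $\partial_\nu u\in L^2(\Gamma)$. Then $u|_\Gamma\in H^1(\Gamma)$ and
\[
\|\nabla u\|_D^2+k^2\|u\|_D^2+\|\nabla_\Gamma u\|_\Gamma^2\le C_0\big(\|F\|_D^2+\|\partial_\nu u\|_\Gamma^2+k^2\|u\|_\Gamma^2\big).
\]
\end{lemma}

\begin{proof}
We may assume $u\in H^2(D)$: approximate $\partial_\nu u$ in $L^2(\Gamma)$ by smooth data, keeping $-\Delta u+u$ fixed. Let $E^2=\|\nabla u\|_D^2+k^2\|u\|_D^2$, and let $R^2$ be the bracket on the right. With $Zu=x\cdot\nabla u+\frac{d-1}2u$, integration by parts gives
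\[
E^2=\int_\Gamma\Big(2Zu\,\partial_\nu u+(x\cdot\nu)(k^2u^2-|\nabla u|^2)\Big)-2\int_DF\,Zu .
\]
Since $|x|\le1$ on $D$, it follows that
\begin{equation}\label{r1}
E^2\le C_0\big(R^2+\|\nabla_\Gamma u\|_\Gamma^2\big).
\end{equation}

Let $\psi$ be the spectral projection of $u|_\Gamma$ onto the range $-\Delta_\Gamma>4k^2$. On that range put $\Theta=(-\Delta_\Gamma-k^2)^{1/2}\ge k$. Then
\begin{equation}\label{r2}
\|\nabla_\Gamma u\|_\Gamma\le2k\|u\|_\Gamma+2\|\Theta\psi\|_\Gamma .
\end{equation}
On $\Gamma\times(0,\infty)$ with the product metric, the function $v(s)=e^{-s\Theta}\Theta\psi$ solves $\Delta v+k^2v=0$. Expansion in eigenfunctions of $\Delta_\Gamma$ gives
\[
\|v\|+k\|sv\|+\|s\nabla v\|\le Ck^{-1/2}\|\Theta\psi\|_\Gamma .
\]
Identify $s$ with the distance to $\Gamma$ in a fixed inner collar. Let $\chi(s)$ be a cut-off supported in the collar and equal to $1$ near $s=0$. Green's formula in the product metric and in $D$ gives, respectively,
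\begin{align*}
\int_{\Gamma\times(0,\infty)}\big(\nabla(\chi u)\cdot\nabla v-k^2\chi uv\big)&=\|\Theta\psi\|_\Gamma^2,\\
\int_D\big(\nabla u\cdot\nabla(\chi v)-k^2\chi uv\big)&=\int_\Gamma\partial_\nu u\,\Theta\psi-\int_DF\chi v .
\end{align*}
The two metrics differ by $O(s)$, and $\chi'$ vanishes near $s=0$. Hence the left sides differ by at most $CE(\|v\|+k\|sv\|+\|s\nabla v\|)$. Therefore
\[
\|\Theta\psi\|_\Gamma\le R+Ck^{-1/2}(E+R).
\]
Together with \eqref{r1} and \eqref{r2}, this proves the lemma for large $k$.
\end{proof}

\subsection{The skeleton of the attachment}

Choose a maximal $4r$-separated set $\{x_i\}_{i\in I}\subset\Gamma$, and let $\Gamma_i\subset\Gamma$ be its Voronoi cells. Then $\Gamma\cap B(x_i,2r)\subset\Gamma_i\subset B(x_i,4r)$ and $C_0^{-1}r^{d-1}\le|\Gamma_i|\le C_0r^{d-1}$. Let $u_i$ be any average of $u$ over $\Gamma_i$ with density at most $C/|\Gamma_i|$. The trace and Poincar\'e inequalities on the sets $D\cap B(x_i,4r)$, which have bounded overlap, give
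\begin{equation}\label{trace}
\sum_i\|u-u_i\|_{\Gamma_i}^2\le Cr\|\nabla u\|_D^2 .
\end{equation}

Let $n_0$ be the number of open cubes of the grid $k^{-4}\mathbb Z^d$ that meet $D$, and put $n_1=n_0+|I|(\lceil k^4\rceil+1)$. The rooms will be indexed by a set $\mathcal P\supset I$ with $|I|+2n_1$ elements. This number is polynomially bounded.

\begin{lemma}\label{skeleton}
There are constants $\delta>0$ and $\ell_1<1$ independent of $k$, distinct points $z_p$ $(p\in\mathcal P)$ with $0<|z_p|<k^{-3}$, and smooth unit speed curves $\xi_i:[0,L_i]\to\R^d$ with $\delta<L_i\le\ell_1$, such that:
\begin{itemize}
\item[(a)] The curve $\xi_i$ starts on $\Gamma$ within $r/10$ of $x_i$ and ends at $z_i$. On $[0,\delta]$ it follows the exterior normal and stays at distance at least $3r$ from the other curves. Afterwards its distance from $D$ is at least $\delta$.
\item[(b)] The curves $\xi_i$ and all segments joining two points of $\{0\}\cup\{z_p\}$ form an embedded graph whose edges are straight near their ends. Its curvatures are polynomially bounded. So are the reciprocals of the edge lengths, of the angles at vertices, and of the distances between non-adjacent pieces.
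\end{itemize}
\end{lemma}

\begin{proof}
Extend $\nabla\dist(\cdot,D)$ from an outer collar by a cut-off that vanishes near $0$. Push the paths in the definition of admissibility along this field for time $4\delta$. Their lengths change by a factor $1+O(\delta)$. Inscribe polygons with sides at most $\delta$. For small $\delta$ we obtain lines
\[
x_i\to x_i+2\delta\nu(x_i)\to x_i+4\delta\nu(x_i)\to\dots\to0
\]
with boundedly many vertices and with lengths bounded by a constant less than $1$. After the third vertex they stay at distance at least $3\delta$ from $D$. For small $\delta$, the normal parts of different lines are $3.5r$ apart.

Choose the points $z_p$, and end the $i$th line at $z_i$ instead of $0$. Move each intermediate vertex by at most $k^{-40}$. Make these choices one at a time in the lattice $k^{-M}\mathbb Z^d$, so that no four of the chosen points and $0$ lie in a two-dimensional plane. This is possible for a large fixed $M$. Indeed, a ball of radius $k^{-40}$ contains about $k^{d(M-40)}$ lattice points, a plane contains $O(k^{2(M-40)})$ of them, and the number of planes to avoid is polynomially bounded independently of $M$.

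Now start each line at the point of $\Gamma$ nearest to its second vertex. A nonzero Gram determinant of at most three lattice vectors is at least $k^{-6M}$. This bounds from below the lengths, angles and mutual distances of the lattice segments. The initial segments are separated from the other lines by the preceding paragraph. Finally, round off the corners at a sufficiently small scale $k^{-M'}$.
\end{proof}

\subsection{A model with strings}

Put
\[
w(t)=\omega r^{d-1}e^{-2\beta t},\qquad m_i=w(L_i)/k .
\]
Let $X$ be the finite measure space consisting of $D$, the intervals $(0,L_i)$ with measure $w\,dt$, and one atom of mass $m_i$ for each $i\in I$. Elements of $L^2(X)$ are written $U=(u,f,y)$. Let $P$ be multiplication by the indicator of the atoms. Since $L_i>\delta$, the number $\|P1\|^2=\sum_im_i$ is negligible.

For $u\in H^1(D)$, $f_i\in H^1(0,L_i)$ and $y_i=f_i(L_i)$, set
\[
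\mathfrak a[U]=\|\nabla u\|_D^2+\sum_{i\in I}\Big(\alpha\|u-f_i(0)\|_{\Gamma_i}^2+\int_0^{L_i}w|f_i'|^2\Big).
\]
This closed form defines an operator $\A$ with compact resolvent. It acts as $-\Delta$ on $D$ and as $-w^{-1}(wf_i')'$ on the intervals. Its value at the $i$th atom is $w(L_i)f_i'(L_i)/m_i$. Functions in its domain satisfy
\begin{equation}\label{bc}
\partial_\nu u=\alpha(f_i(0)-u)\ \text{ on }\Gamma_i,\qquad w(0)f_i'(0)=\int_{\Gamma_i}\partial_\nu u .
\end{equation}
Write $A=\A-k^2$. The next lemma says that waves of frequency $k$ can be observed from the atoms.

\begin{lemma}\label{obs}
If $AU=F+G$ and $G=PG$, then
\[
\|U\|\le C_0Q,\qquad Q:=k^{-1}\|F\|+k^{-3/2}\|G\|+k^{1/2}\|PU\| .
\]
\end{lemma}

\begin{proof}
Let $e_i=w(f_i^2+k^{-2}|f_i'|^2)$. The equation at the atoms gives
\[
\sum_ie_i(L_i)=k\|PU\|^2+k^{-3}\|P\A U\|^2\le2Q^2 .
\]
The function $g=\sqrt w f_i$ satisfies $g''+(k^2-\beta^2)g=-\sqrt w\,F$ on $(0,L_i)$, and $\sqrt w f_i'=g'+\beta g$. Since $\beta^2=k$ and $L_i<1$, variation of constants yields $\sum_i\sup_te_i(t)\le C_0Q^2$. This bounds the norm of $f$.

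By \eqref{bc}, the mean of $\partial_\nu u$ over $\Gamma_i$ is $w(0)f_i'(0)/|\Gamma_i|$. Its deviation from the mean is $-\alpha$ times that of $u$. Also $u=f_i(0)-\alpha^{-1}\partial_\nu u$ on $\Gamma_i$. Since $|\Gamma_i|/w(0)$ lies between $C_0^{-1}$ and $C_0$, estimate \eqref{trace} gives
\[
\|\partial_\nu u\|_\Gamma^2+k^2\|u\|_\Gamma^2\le C_0k^2Q^2+C\alpha^2r\|\nabla u\|_D^2 .
\]
Here $\alpha^2r=k^{-10}$, so Lemma~\ref{rellich} absorbs the last term and gives $\|u\|_D\le C_0Q$.
\end{proof}

\subsection{The network and the gap}

Let $S=k^2(\A+k^2)^{-1}$, so that $0\le S\le1$ and $S1=1$. We have $\mathfrak a[|U|]\le\mathfrak a[U]$, and the kernel of $\A$ consists of the constants. Hence $S$ is positivity improving \cite[Theorems XIII.44 and XIII.50]{RS}.

Divide $X$ into $n_1$ cells $E_j$. These are the intersections of $D$ with the grid cubes, $\lceil k^4\rceil$ equal parts of each interval, and the atoms. Let $\Pi$ be the orthogonal projection onto the space $Y$ of functions constant on cells, and put $\widehat S=\Pi S\Pi$. The Poincar\'e inequality, applied on the cubes to a fixed $H^1$ extension of $u$, gives
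\[
\|U-\Pi U\|\le Ck^{-4}(\mathfrak a[U]+\|U\|^2)^{1/2}.
\]
Since $\mathfrak a[SU]\le k^2\|U\|^2$, we obtain
\begin{equation}\label{disc}
\|S-\widehat S\|\le Ck^{-3}.
\end{equation}

For $v=(v_+,v_-)\in Y\oplus Y$ define
\[
Kv=k^2\big(\tfrac34v_+-\tfrac12\widehat Sv_-,\ \tfrac34v_--\tfrac12\widehat Sv_+\big),\qquad
\phi=K^{-1}(\gamma P1,0).
\]
We have $K\ge k^2/4$ and $K(1,1)=\frac14k^2(1,1)$. By its Neumann series, $K^{-1}$ is positivity improving. Thus
\begin{equation}\label{phi}
0<\phi_\pm\le\tfrac14,\qquad \|\phi\|\le\tfrac14\|P1\| .
\end{equation}
Let $W=\gamma\phi_+P$. For $\Phi=(U,v)\in L^2(X)\oplus Y\oplus Y$, put
\[
\m[\Phi]=\mathfrak a[U]+\mathfrak n[\Phi],\qquad
\mathfrak n[\Phi]=\la WU,U\ra-2\gamma\la PU,v_+\ra+\la Kv,v\ra .
\]
Let $\M$ be the associated operator. It has compact resolvent.

The choice of $\phi$ makes $\mathfrak n$ the energy of a network. Identify $\mathcal P\setminus I$ with the set of pairs $(j,\pm)$, and put
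\[
m_{j,\pm}=|E_j|\,\phi_\pm(E_j)^2,\qquad y_{j,\pm}=v_\pm(E_j)/\phi_\pm(E_j),
\]
where $|E_j|$ is the measure in $X$. Introduce edges $e$ with positive conductances $\kappa_e$ as follows:
\begin{itemize}
\item join $(j,+)$ to $(l,-)$ with conductance $\frac12k^2\la S1_{E_j},1_{E_l}\ra\phi_+(E_j)\phi_-(E_l)$;
\item if $E_j$ is the $i$th atom, join $i$ to $(j,+)$ with conductance $\gamma m_i\phi_+(E_j)$.
\end{itemize}
The equation $K\phi=(\gamma P1,0)$ says that the conductances at $(j,\pm)$ add up to $\frac34k^2m_{j,\pm}$. Expanding the squares therefore gives
\begin{equation}\label{net}
\mathfrak n[\Phi]=\sum_{e=\{p,p'\}}\kappa_e(y_p-y_{p'})^2,\qquad
\|PU\|^2+\|v\|^2=\sum_{p\in\mathcal P}m_py_p^2,\qquad
\sum_{e\ni p}\kappa_e\le k^2m_p .
\end{equation}
By \eqref{phi}, the total mass $\sum_pm_p$ is negligible.

\begin{lemma}\label{gap}
There is $c>0$, depending only on $d$, such that $\M$ has no eigenvalue in $[k^2-2ck,\,k^2+2ck]$.
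\end{lemma}

\begin{proof}
Let $c\le1/10$ and $\M(U,v)=(k^2+\tau)(U,v)$ with $|\tau|\le2ck$. Put $V=(v_+-v_-)/4$ and $b=v_++v_-$. The sum of the equations for $v_+$ and $v_-$ reads
\[
-\big(k^2(\tfrac14+\tfrac12\widehat S)+\tau\big)b=\gamma PU .
\]
Hence $\|b\|\le\frac12\|PU\|$.

Introduce the bounded operator $B=2k^2(1-2S)$, which equals $2SA$ on the domain of $A$. The equation for $U$ and the difference of the equations for $v_\pm$ become
\begin{equation}\label{sys}
AU=2\gamma PV+G+F_1,\qquad BV=-2\gamma PU+F_2,
\end{equation}
where
\[
G=\tfrac12\gamma Pb-WU,\qquad F_1=\tau U,\qquad F_2=-8\tau V+4k^2(\widehat S-S)V .
\]
Set $N^2=\|U\|^2+\|V\|^2$ and $q^2=\|PU\|^2+\|PV\|^2$. Then $G=PG$, and \eqref{disc} and \eqref{phi} give
\[
\|G\|\le\tfrac12\gamma\|PU\|,\qquad \|F_1\|+\|F_2\|\le20ckN,\qquad \|AU\|,\ \|BV\|\le3\gamma q+20ckN .
\]

The two formulas for $B$ imply the identity
\[
\la AU,V\ra-\la U,BV\ra=\frac1{2k^2}\la AU,BV\ra .
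\]
By \eqref{sys}, its left side is at least $2\gamma q^2-\frac14\gamma q^2-20ckN^2$. Its right side is at most $\frac9{16}\gamma q^2+400c^2N^2$. For large $k$ we conclude that $\gamma q^2\le21ckN^2$, that is,
\begin{equation}\label{q}
kq^2\le336\,cN^2 .
\end{equation}

The vector $V'=2SV$ belongs to the domain of $A$ and satisfies
\[
AV'=BV,\qquad \|V-V'\|=\frac{\|BV\|}{2k^2}\le q+\frac Nk .
\]
Apply Lemma~\ref{obs} to $U$ and to $V'$, using \eqref{sys}. With \eqref{q} we get
\[
N\le C_0\big(cN+k^{1/2}q+k^{-1/2}N\big)\le C_0\big(\sqrt c+k^{-1/2}\big)N .
\]
If $c$ is small in terms of $d$ and $k$ is large, this forces $N=0$. Then $b=0$ as well, so $(U,v)=0$.
\end{proof}

\begin{lemma}\label{low}
For each fixed $j$, $\lambda_j(\M)\to\lambda_j(D)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $u$ lie in the span of the first $j$ eigenfunctions of $\HH_D$, which are smooth. Take $f_i\equiv y_i=u(x_i)$ and $v=0$. Then $\|\Phi\|\ge\|u\|_D$ and $\m[\Phi]\le\|\nabla u\|_D^2+o(1)\|u\|_D^2$, because $\alpha r^2+k^2\|P1\|^2\to0$. Hence $\limsup\lambda_j(\M)\le\lambda_j(D)$.

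For arbitrary $\Phi$ in the form domain, integrating $(wf_i^2)'$ gives
\[
\beta\int_0^{L_i}wf_i^2+km_iy_i^2\le w(0)f_i(0)^2+\beta^{-1}\int_0^{L_i}w|f_i'|^2 .
\]
The trace theorem gives $\sum_iw(0)f_i(0)^2\le C(\m[\Phi]+\|u\|_D^2)$. Since $K\ge k^2/4$, we also have $\|v\|^2\le6k^{-2}\mathfrak n[\Phi]+\|PU\|^2$. Altogether,
\[
\|\Phi\|^2\le\|u\|_D^2+Ck^{-1/2}\big(\m[\Phi]+\|u\|_D^2\big).
\]
Apply this on the span of the first $j$ eigenvectors of $\M$, and use $\|\nabla u\|_D^2\le\m[\Phi]$. The min--max principle gives $\liminf\lambda_j(\M)\ge\lambda_j(D)$.
\end{proof}

\subsection{Realization of the model by a domain}

Let $\widetilde D$ be the union of $D$ and the following open pieces.
\begin{itemize}
\item The room $R_p$, $p\in\mathcal P$, is the ball of volume $m_p$ centred at $z_p$.
\item The horn $i\in I$ is the tube around $\xi_i$ of radius $r(t)$, where $\omega r(t)^{d-1}=w(t)$. It is continued slightly backwards into $D$.
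\item The passage $e=\{p,p'\}$ is the cylinder around $[z_p,z_{p'}]$ of length $l_e=|z_p-z_{p'}|$ and radius $r_e$, where $\omega r_e^{d-1}=\kappa_el_e$.
\end{itemize}

The radii of rooms and passages are negligible, and so is $r(t)$ for $t\ge\delta$. If a tube enters $R_p$ with radius $r_*$, then $r_*^{d-1}\le Ck^2m_p$, by \eqref{net} and the definition of $m_i$. The ratio of $r_*$ to the radius of $R_p$ is thus at most $Ck\,m_p^{1/(d(d-1))}$, which is negligible. By Lemma~\ref{skeleton}, the pieces meet only in the intended way, and $\widetilde D$ is a Lipschitz domain. The mouth of the $i$th horn lies in $\Gamma_i$.

Consider the part of a horn outside $D$ and the rooms. It is the image of
\[
(0,L_i)\times\{\zeta\in\R^{d-1}:|\zeta|<1\},\qquad\text{with metric }dt^2+r(t)^2|d\zeta|^2,
\]
under a map with bi-Lipschitz constant $1+O(k^{-29})$ that sends the two end discs to the two mouths. Indeed, $|r'(t)|\le C\beta r$, and $\Gamma$ has slope $O(r)$ over the first mouth. The errors caused by the bends and by the spherical mouth are negligible. The same statement holds for passages, with $l_e$ and $r_e$ in place of $L_i$ and $r(t)$. We use these coordinates below.

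The next lemma is a quantitative graph approximation of the kind used in \cite{CdV}. At the junctions we compare the mean over the end of a passage with the mean over the room, as is done in the plane in \cite{CK}.

\begin{lemma}\label{compare}
If one of $\lambda_j(\widetilde D)$ and $\lambda_j(\M)$ is at most $2k^2$, then $|\lambda_j(\widetilde D)-\lambda_j(\M)|\le Ck^{-2}$.
\end{lemma}

\begin{proof}
\emph{From the domain to the model.} Let $\Psi\in H^1(\widetilde D)$. Let $y_p$ be its mean over $R_p$, and let $\overline\Psi(t)$ be its mean over $\zeta$ in a tube. The trace inequality
\[
\|\Psi-y_p\|_{L^{2(d-1)/(d-2)}(\partial R_p)}\le C_0\|\nabla\Psi\|_{R_p}
\]
is scale invariant. At a mouth of radius $r_*$ on $\partial R_p$, H\"older's inequality therefore gives
\begin{equation}\label{mouth}
|\overline\Psi-y_p|^2\le Cr_*^{2-d}\|\nabla\Psi\|_{R_p}^2 .
\end{equation}
Define $\Phi$ by the room values $y_p$, by $u=\Psi|_D$, and by
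\[
f_i(t)=\overline\Psi(t)+\big(y_i-\overline\Psi(L_i)\big)\big(1-k(L_i-t)\big)_+ .
\]

By \eqref{mouth}, the second term of $f_i$ has energy at most $Ck\,r(L_i)\|\nabla\Psi\|_{R_i}^2$. At an end of a passage, $\kappa_e|\overline\Psi-y_p|^2\le C(r_e/l_e)\|\nabla\Psi\|_{R_p}^2$. These coefficients are negligible, and the number of tubes is polynomially bounded.

By the Cauchy--Schwarz inequality, $\int w|\overline\Psi'|^2$ and $\kappa_e|\overline\Psi(l_e)-\overline\Psi(0)|^2$ are at most $1+Ck^{-29}$ times the energy of $\Psi$ in the corresponding tube. By \eqref{trace}, the terms of $\mathfrak a$ containing $\alpha$ add up to at most $C\alpha r\|\nabla\Psi\|^2$. Hence
\begin{equation}\label{c1}
\m[\Phi]\le(1+Ck^{-20})\|\nabla\Psi\|^2 .
\end{equation}

To compare the norms, use the Poincar\'e inequality in the rooms and in the cross-sections of the horns. A passage has volume at most $\kappa_el_e^2$, and $l_e\le2k^{-3}$. By \eqref{net} and \eqref{mouth}, the passages therefore contribute at most $Ck^{-6}(k^2\sum_pm_py_p^2+\|\nabla\Psi\|^2)$ to $\|\Psi\|^2$. Thus
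\begin{equation}\label{c2}
\|\Psi\|^2\le(1+Ck^{-4})\|\Phi\|^2+Ck^{-6}\|\nabla\Psi\|^2 .
\end{equation}
The map $\Psi\mapsto\Phi$ is linear. If $\lambda_j(\widetilde D)\le3k^2$, then \eqref{c1}, \eqref{c2} and the min--max principle give $\lambda_j(\M)\le\lambda_j(\widetilde D)+Ck^{-2}$.

\emph{From the model to the domain.} Let $\Phi$ be a unit vector in the spectral subspace of $\M$ for $[0,3k^2]$. Then $\|\Delta u\|_D\le3k^2$, and \eqref{bc} gives $\|\partial_\nu u\|_\Gamma^2\le\alpha\m[\Phi]\le3k^{12}$. Lemma~\ref{rellich} yields $\|\nabla_\Gamma u\|_\Gamma^2\le Ck^{12}$.

Let $u_i(\zeta)$ be the trace of $u$ on the mouth of the $i$th horn, and let $\overline u_i$ be its mean. Define $\Psi$ to be $u$ on $D$, the constant $y_p$ on $R_p$, and affine in $t$ on each passage. On the $i$th horn set
\[
\Psi(t,\zeta)=f_i(t)+\big(\overline u_i-f_i(0)\big)(1-kt)_++\big(u_i(\zeta)-\overline u_i\big)(1-t/r)_+ .
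\]
The traces match, so $\Psi\in H^1(\widetilde D)$.

Summed over $i$, the second terms have energy at most $Ck\alpha^{-1}\m[\Phi]\le Ck^{-7}$. By the Poincar\'e inequality on the mouths, the third terms have energy at most $Cr\|\nabla_\Gamma u\|_\Gamma^2\le Ck^{-18}$. The squared $L^2$ norms of both are at most $Ck^{-9}$. Consequently,
\[
\|\nabla\Psi\|^2\le\m[\Phi]+Ck^{-5/2},\qquad \|\Psi\|^2\ge1-Ck^{-9/2}.
\]
This map is also linear. Hence $\lambda_j(\widetilde D)\le\lambda_j(\M)+Ck^{-2}$ whenever $\lambda_j(\M)\le3k^2$. The two bounds together prove the lemma.
\end{proof}

\subsection{End of the proof}

The boundary of $\widetilde D$ is smooth except at the rims of the mouths, where two smooth hypersurfaces meet transversally along a re-entrant edge. Fill these edges with smooth fillets of width $\eta$, and call the result $D^k$.

For fixed $k$, these domains are images of $\widetilde D$ under uniformly bi-Lipschitz maps that equal the identity outside an $O(\eta)$-neighbourhood of the rims. The pulled-back forms are uniformly elliptic, and their coefficients converge almost everywhere as $\eta\to0$. Since $H^1(\widetilde D)\subset L^2(\widetilde D)$ is compact, every eigenvalue converges. So for small $\eta$, Lemma~\ref{compare} remains true with $D^k$ in place of $\widetilde D$.

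Lemmas~\ref{gap} and~\ref{low} now give both spectral assertions of the theorem. The horns have total volume $O(\beta^{-1})$, and the other pieces have negligible volume. Thus $|D^k\setminus D|\to0$.

It remains to check admissibility. By Lemma~\ref{skeleton}, $0\notin\overline{D^k}$, and the segment $[0,z_p]$ meets $D^k$ only in $R_p$. Start at any point of $\partial D^k$ and proceed as follows.
\begin{itemize}
\item If the point lies on $\Gamma$, move along $\Gamma$ to the nearest rim. This has length $O(r)$.
\item Follow the wall of the horn or passage, with $\zeta$ fixed, to a room $R_p$. This has length at most $\ell_1+o(1)$.
\item Move on $\partial R_p$, going around the mouths, to the segment $[0,z_p]$, and follow that segment to $0$. This has length $O(k^{-3})$.
\end{itemize}
Steps that are not needed are omitted, and the fillets change the length by an amount that tends to zero with $\eta$. The path lies in $\R^d\setminus D^k$ and has length at most $\ell_1+o(1)$, which is less than $1$ for large $k$. This completes the proof of Theorem~\ref{th1}.\qed

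\section{Proof of Theorem \ref{th2}}\label{s4}

We define $D_n=(D_{n-1})^{k_n}$ by induction, with $k_n\in\mathcal K$ and $k_n>n$. By Theorem~\ref{th1}, for large $k_n$ there is an index $j_n$ such that
\begin{equation}\label{keep}
\lambda_{j_m}(D_n)<k_m^2-ck_m,\qquad \lambda_{j_m+1}(D_n)>k_m^2+ck_m
\end{equation}
holds for $m=n$. For $m<n$, these are finitely many strict inequalities that hold for $D_{n-1}$. They persist for $D_n$ if $k_n$ is large enough. We also require $|D_n\setminus D_{n-1}|<2^{-n}\varepsilon$.

The increasing union $\Omega=\bigcup_nD_n$ is a domain in the unit ball, and $|\Omega\setminus D_0|<\varepsilon$. Restricting finite-dimensional subspaces of $H^1(\Omega)$ to $D_n$ shows that $\lambda_j(\Omega)\ge\limsup_n\lambda_j(D_n)$. By \eqref{keep}, $\lambda_{j_m+1}(\Omega)\ge k_m^2$ for all $m$. Hence $\HH_\Omega$ has compact resolvent.

Let $\HH_\Omega u=\lambda u$ with $\|u\|_\Omega=1$, and put
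\[
u_n=(\lambda+1)(\HH_{D_n}+1)^{-1}(u|_{D_n}).
\]
Extended by zero, the pairs $(u_n,\nabla u_n)$ are bounded in $L^2(\Omega)^{1+d}$. Every compact subset of $\Omega$ eventually lies in $D_n$. So any weak limit has the form $(u_*,\nabla u_*)$ with $u_*\in H^1(\Omega)$. Testing the equation for $u_n$ with functions from $H^1(\Omega)$ gives $(\HH_\Omega+1)u_*=(\lambda+1)u$, that is, $u_*=u$.

The convergence is strong, because
\[
\|u_n\|_{H^1(D_n)}^2=(\lambda+1)\int_{D_n}uu_n\longrightarrow\lambda+1=\|u\|_{H^1(\Omega)}^2 .
\]
Therefore $\|u_n\|_{D_n}\to1$ and
\[
\|(\HH_{D_n}-\lambda)u_n\|_{D_n}=(\lambda+1)\|u-u_n\|_{D_n}\to0 .
\]
Thus $\dist(\lambda,\sigma(\HH_{D_n}))\to0$. By \eqref{keep}, $\lambda$ lies in none of the intervals $(k_m^2-ck_m,\,k_m^2+ck_m)$.\qed

\section{Proof of Lemma \ref{upper}}\label{s5}

Let $B(a,\rho)\subset\Omega$, and fix a nonzero smooth function $\chi$ with compact support in the unit ball. The complex-valued function $u(x)=\chi((x-a)/\rho)e^{ikx_1}$ belongs to the domain of $\HH_\Omega$, and
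\[
\|(\HH_\Omega-k^2)u\|\le\Big(\frac{2k}{\rho}\frac{\|\partial_1\chi\|}{\|\chi\|}+\frac1{\rho^2}\frac{\|\Delta\chi\|}{\|\chi\|}\Big)\|u\| .
\]
The claim follows from the spectral theorem.\qed

\end{document}
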